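\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fI}{\mathfrak i}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cY}{\mathcal Y}\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
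\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}
\newcommand{\ot}{\otimes}\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}\newcommand{\ga}{\gamma}
\DeclareMathOperator{\gr}{gr}

\title{Standard Modules and the Grothendieck Group\\ of Twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite-dimensional modules over the twisted Yangian of an arbitrary inner symmetric pair $(\fg,\fh)$, exceptional types included. We prove that the Grothendieck group of integrable modules is free of finite rank $|W|/|W_\fh|$ over the Grothendieck ring of the Yangian taken modulo reflection of the spectral parameter, and we give a basis. We also prove a determinant formula which reduces the irreducibility of a tensor product of fundamental modules over the twisted Yangian to conditions on one and two factors. Both results follow from a freeness theorem for Weyl modules. The cases $\fg=\fsl_2$ and $\fg=\fsl_3$ are worked out.
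\end{abstract}

\section{Introduction}

The finite-dimensional representation theory of the Yangian $\cY(\fg)$ of a simple complex Lie algebra \cite{Dr} is organized by its fundamental modules $V_i(a)$. Their classes freely generate the Grothendieck ring \cite{Kn,FR}. Their tensor products, the standard modules, have the dimension of the universal highest weight modules, called Weyl modules \cite{CP01,Na}. A standard module is irreducible exactly when each pair of its factors gives an irreducible module \cite{AK,Ch,Ka}. Several of these facts were first proved for quantum loop algebras and pass to Yangians by \cite{GTL}.

In an integrable model with a boundary \cite{Sk}, the symmetry is reduced to a coideal subalgebra of $\cY(\fg)$, the twisted Yangian of a symmetric pair $(\fg,\fh)$ \cite{Ol,DMS,Mac}. A module $M$ over this subalgebra describes a scalar or dynamical boundary condition. Placing a particle $V$ next to the boundary gives the module $V\ot M$, whose composition factors are the boundary bound states of the bootstrap programme \cite{GZ}. It is natural to ask when bound states form, and how many boundary conditions are needed to generate all the others.

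Belliard and Regelskis \cite{BR} described twisted Yangians uniformly in the Drinfeld J presentation, with the study of such boundary conditions as one of their aims. A uniform proof of the Poincar\'e--Birkhoff--Witt (PBW) theorem was given by Lu \cite{Lu}. The representation theory has mostly been developed one classical family at a time, using the reflection equation. Simple modules were classified in types AI and AII by Molev \cite{Mo}, in type AIII by Molev and Ragoucy \cite{MR}, and for several families of types B, C, D by Guay, Regelskis and Wendlandt \cite{GRW1,GRW2}. In types AI and AII they were realized inside standard modules by Khoroshkin and Nazarov \cite{KN}. We know of no published analogue of the three facts above that holds uniformly in $\fg$.

In this paper we prove such analogues for every inner involution of $\fg$, the identity included. We call a module integrable if its weights lie in the weight lattice of $\fg$. The main results are Theorems~\ref{T:K} and~\ref{T:irr}. The first states that the Grothendieck group of finite-dimensional integrable modules is a free module of rank $|W|/|W_\fh|$ over the polynomial ring
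\[
\cR=K(\cY(\fg))\big/\big([V_i(a)]-[V_i(-a)]\big),
\]
with an explicit basis of simple modules. Here $W$ and $W_\fh$ are the Weyl groups of $\fg$ and $\fh$. Thus, in the Grothendieck group, finitely many boundary conditions generate all the others, with no relations. Their number is $3$ for $G_2$, $27$ for $(E_6,D_5\oplus\CC)$ and $135$ for $(E_8,D_8)$. The second states that $V_{i_1}(a_1)\ot\dots\ot V_{i_n}(a_n)$ is simple over the twisted Yangian if and only if each factor is, and all the products $V_{i_k}(a_k)\ot V_{i_l}(\pm a_l)$ are simple over $\cY(\fg)$. Both rest on Theorem~\ref{T:W}, which says that the Weyl modules of the twisted Yangian are free and have the same rank as the standard modules.

Our method is to generate a module from a weight vector of maximal length, without fixing a Borel subalgebra. This idea comes from van der Kallen \cite{vdK}. It brings the classical limit within reach of the dimension formula of Feigin and Makedonskyi \cite{FM} for Iwahori algebras, which is our main external input. We then lift to the quantum level by comparing associated graded modules, in the spirit of \cite{CP01}. Weyl modules of twisted current algebras defined by the dominance order behave differently, see \cite{CKO}. Proposition~\ref{P:wall} is modelled on Rodier's description of regular principal series \cite{Ro}, and Theorem~\ref{T:K} is a Yangian analogue of the Pittie--Steinberg theorem \cite{St}. We do not treat outer involutions, nor modules that are not integrable. For many pairs the latter is no restriction (Remark~\ref{R:int}).

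The paper is arranged as follows. Section~\ref{S:2} fixes the notation and collects the known facts we use. Section~\ref{S:3} introduces the Weyl modules. Section~\ref{S:4} contains the determinant formula and the irreducibility criterion, and Section~\ref{S:5} describes the Grothendieck group. Low rank examples are given in Section~\ref{S:6}. The longer proofs are collected in Section~\ref{S:7}.

\section{Definitions and preliminaries}\label{S:2}

\subsection{Inner symmetric pairs}

Let $\fg$ be a simple complex Lie algebra with Cartan subalgebra $\ft$, roots $\Phi\supset\Phi^+$, simple roots $\al_i$, simple reflections $s_i$ and fundamental weights $\om_i$ ($i\in I$), and weight lattice $P$. The invariant form is normalized so that short roots have square length $2$, and $|\mu|$ denotes the length of $\mu\in P$. Let $x\mapsto x^t$ be a Chevalley anti-involution, which is the identity on $\ft$. Choose root vectors with $e_{-\beta}=e_\beta^t$.

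Let $\theta$ be an inner involution of $\fg$, possibly the identity. We may assume that it fixes $\ft$ pointwise. Write $\fg=\fh\oplus\fm$ for its eigenspace decomposition. A root $\beta$ is \emph{compact} if $e_\beta\in\fh$ and \emph{noncompact} otherwise. There is a coweight $\xi_0$ such that $\beta$ is compact exactly when $\beta(\xi_0)$ is even. Let $\Phi^+_c$ be the set of compact positive roots, $\rho_\fh$ their half-sum, and $C_\fh$ the Casimir element of $\fh$ for the restricted form. Put
\[
\cW=\{w\in W: \ w\Phi^+\supset\Phi_c^+\},\qquad |\cW|=|W|/|W_\fh| .
\]
These elements label the Weyl chambers inside the dominant cone of $\fh$.

A \emph{minimal gallery} from $w$ to $w'$ is a sequence $w=w_0,\dots,w_N=w'$ with $w_p=w_{p-1}s_{j_p}$ and $N=\ell(w^{-1}w')$. The roots $\beta_p=w_{p-1}\al_{j_p}$ are then the distinct elements of $w\Phi^+\setminus w'\Phi^+$. If $w,w'\in\cW$, then every $\beta_p$ is noncompact and every $w_p$ lies in $\cW$.

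\subsection{The Yangian and its standard modules}

The Yangian $\cY=\cY(\fg)$, at $\hbar=1$, is generated by elements $x$ and $J(x)$, $x\in\fg$. The elements $x$ are primitive, and $\Delta(J(x))=J(x)\ot1+1\ot J(x)+\frac12[x\ot1,\Omega_\fg]$. It is filtered by $\deg x=0$, $\deg J(x)=1$, and $\gr\cY=U(\fg[u])$ as a Hopf algebra. It has Hopf automorphisms $\tau_a$, which fix $\fg$ and send $J(x)$ to $J(x)+ax$. It also has the algebra anti-automorphism
\[
x^\dagger=x^t,\qquad J(x)^\dagger=-J(x^t),\qquad\text{with}\quad \Delta\circ\dagger=(\dagger\ot\dagger)\circ\Delta .
\]
We use the following standard facts.
\begin{itemize}
\item[(Y1)] The finite-dimensional simple modules of highest weight $\om_i$ form one family $V_i(a)=\tau_a^*V_i(0)$, $a\in\CC$. Their weights lie in the convex hull of $W\om_i$, and each weight $w\om_i$ has multiplicity one. We normalize $a$ so that $J(h)$, $h\in\ft$, acts on that weight space by $a\,(w\om_i)(h)$. See \cite[Chapter~12]{CP94}.
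\item[(Y2)] The weight zero subalgebra of $\cY$ acts on the weight space $w(\om_{i_1}+\dots+\om_{i_n})$ of $V_{i_1}(a_1)\ot\dots\ot V_{i_n}(a_n)$ by a character which does not depend on the order of the factors. This is the multiplicativity of Drinfeld polynomials \cite[Chapter~12]{CP94}.
\item[(Y3)] The Grothendieck ring $K(\cY)$ of finite-dimensional modules is the polynomial ring in the classes $[V_i(a)]$ \cite{Kn,FR}.
\item[(Y4)] The number $r_i=\dim V_i(a)$ is the dimension of the local Weyl module of $\fg[u]$ of highest weight $\om_i$. See \cite{Na,LNSSS} for quantum loop algebras, and \cite{GTL} for the passage to Yangians.
\end{itemize}

Given $i_1,\dots,i_n\in I$, set $\la=\sum_k\om_{i_k}$, $r(\la)=\prod_k r_{i_k}$, $R=\CC[a_1,\dots,a_n]$ and
\[
\bV=V_{i_1}(a_1)\ot\dots\ot V_{i_n}(a_n).
\]
This is a $\cY$-module which is free of rank $r(\la)$ over $R$. Its specializations $\bV(a)$, $a\in\CC^n$, are the \emph{standard modules}. All weights of $\bV$ have length at most $|\la|$, with equality only on $W\la$. A weight $\mu=w\la$ arises only as $\sum_kw\om_{i_k}$, so its weight space is spanned by one vector $v_\mu$. Let $Z_\la\subset R$ be the ring of polynomials that are even in each $a_k$ and symmetric in variables with the same index $i_k$.

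Filter $V_i(0)$ by applying the filtration of $\cY$ to a highest weight vector. The associated graded $\fg[u]$-module $\ol V_i$ has its weights $w\om_i$ in degree zero, and is generated by any one of these weight vectors. With $\deg a_k=1$ we obtain a filtration on $\bV$. Its associated graded module is
\[
\ol\bV=\ol V_{i_1}[a_1]\ot\dots\ot\ol V_{i_n}[a_n],
\]
where $xu^m$ acts on the $k$th factor as $x(u+a_k)^m$.

\subsection{Twisted Yangians}

Fix an element $\zeta$ of the centre of $\fh$. For $\theta\ne\mathrm{id}$, the twisted Yangian $\cB$ is the subalgebra of $\cY$ generated by $\fh$ and
\begin{equation}\label{B}
B(y)=J(y)+\tfrac14[y,C_\fh+\zeta],\qquad y\in\fm .
\end{equation}
For $\theta=\mathrm{id}$ it is generated by $\fg$ and
\[
G(x)=\mathfrak c_\fg^{-1}\textstyle\sum_p[J(x_p),J([x^p,x])]+\tfrac14[J(x),C_\fg],\qquad x\in\fg,
\]
where $\{x_p\}$, $\{x^p\}$ are dual bases and $\mathfrak c_\fg$ is the eigenvalue of $C_\fg$ on $\fg$. These are the algebras of \cite[Theorems~5.5 and~5.6]{BR}, with the central parameter of \cite{Lu}. They satisfy $\Delta(\cB)\subset\cY\ot\cB$. The PBW theorem \cite[Theorems~A and~B]{Lu}, see also \cite[Remark~5.8]{BR}, states that for the induced filtration
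\[
\gr\cB=U(\fp),\qquad \fp=\fh[u^2]\oplus u\,\fm[u^2]\subset\fg[u].
\]
The algebra $\cB$ is a direct sum of weight spaces $\cB_\nu$ for $\ft$.

\begin{Definition}
Let $\cM$ be the category of finite-dimensional $\cB$-modules on which $\ft$ acts semisimply with weights in $P$. We call its objects \emph{integrable}, and write $K(\cM)$ for its Grothendieck group.
\end{Definition}

If $V$ is a finite-dimensional $\cY$-module and $M\in\cM$, then $V\ot M\in\cM$. Hence $K(\cM)$ is a $K(\cY)$-module.

We have $B(y)^\dagger=-B(y^t)$ and $G(x)^\dagger=G(x^t)$, so $\dagger$ preserves $\cB$. It makes the dual space of a module $M$ into a module $M^\vee$ with the same weights. By (Y1),
\begin{equation}\label{dual}
(V\ot M)^\vee\cong V^\vee\ot M^\vee,\qquad V_i(a)^\vee\cong V_i(-a),\qquad \bV(a)^\vee\cong\bV(-a).
\end{equation}

\begin{Remark}\label{R:int}
If $\fh$ contains all long root vectors, then every finite-dimensional $\cB$-module is integrable. This covers $\theta=\mathrm{id}$, type CII, $(\mathfrak{so}_{2n+1},\mathfrak{so}_{2n})$ and $(F_4,B_4)$. If $\fh$ has a non-zero centre, then every finite-dimensional simple module becomes integrable after a change of $\zeta$, by the isomorphisms of \cite[Theorem~A(iii)]{Lu}.
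\end{Remark}

\section{Weyl modules}\label{S:3}

\subsection{The classical dimension bound}

We use the theorem of Feigin and Makedonskyi in the following form.

\begin{Theorem}[{\cite[Theorem~A]{FM}}]\label{T:FM}
Let $\fI\supset\ft[z]$ be an Iwahori subalgebra of $\fg[z,z^{-1}]$. Let $N$ be an $\fI$-module generated by a vector of weight $\mu\in W\la$ that is killed by $z\ft[z]$. If every weight of $N$ has length at most $|\mu|$, then $\dim N\le r(\la)$.
\end{Theorem}

To match this with \cite{FM}, move $\fI$ to the standard Iwahori subalgebra by the extended affine Weyl group. Apart from the conditions on $\ft[z]$, the relations of a generalized Weyl module require the vanishing of certain vectors whose weights are longer than $\mu$. So $N$ is a quotient of such a module. By \cite{FM}, that module has the dimension of the local Weyl module of highest weight $\la$, which is multiplicative in $\la$. This dimension is $r(\la)$ by (Y4).

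\subsection{Weyl modules of twisted Yangians}

\begin{Definition}
For $\mu\in P$, the \emph{Weyl module} $\bW(\mu)$ is the quotient of $\cB$ by the left ideal generated by the elements $h-\mu(h)$, $h\in\ft$, and by the spaces $\cB_\nu$ with $|\mu+\nu|>|\mu|$. The image of $1$ is denoted by $v$. The $\fp$-module $\ol\bW(\mu)$ is defined in the same way from $U(\fp)$.
\end{Definition}

Thus $\bW(\mu)$ is universal among modules generated by a vector of weight $\mu$ and having no longer weight. The defining ideal is stable under right multiplication by $\cB_0$. Hence the weight space $A(\mu)=\bW(\mu)_\mu$ is a quotient algebra of $\cB_0$, and it acts on $\bW(\mu)$ from the right. For $\mu\in W\la$ there is a homomorphism
\[
\varphi\colon\bW(\mu)\to\bV,\qquad v\mapsto v_\mu ,
\]
and an algebra homomorphism $\chi\colon A(\mu)\to R$ defined by $bv_\mu=\chi(b)v_\mu$. They satisfy $\varphi(xb)=\chi(b)\varphi(x)$.

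\begin{Theorem}\label{T:W}
Let $\mu\in W\la$. Then $\chi$ is an isomorphism of $A(\mu)$ onto $Z_\la$, and $\bW(\mu)$ is a free $Z_\la$-module of rank $r(\la)$. Moreover $\gr\bW(\mu)=\ol\bW(\mu)$, this module is free of the same rank, and the maps $\varphi$ and $\gr\varphi$ are injective. They become isomorphisms after extension of scalars from $Z_\la$ to the fraction field of $R$.
\end{Theorem}

The proof is given in Section~\ref{S:7.1}.

\begin{Remark}\label{R:Y}
The theorem also holds for $\cY$ and $\fg[u]$ in place of $\cB$ and $\fp$, with the evenness condition dropped from the definition of $Z_\la$. This case is known, and the proof in Section~\ref{S:7.1} covers it as well.
\end{Remark}

Let $\cP$ be the commutative monoid generated by symbols $(i,a)$, with $i\in I$ and $a\in\CC$, subject only to $(i,a)=(i,-a)$. For $\pi=\prod_k(i_k,a_k)$ put $\la(\pi)=\sum_k\om_{i_k}$. The elements $\pi$ with $\la(\pi)=\la$ are in bijection with the characters of $Z_\la$. We write $V(\pi)$ for a standard module $\bV(a)$, with any choice of order and signs.

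For $\mu\in W\la(\pi)$, let $\bW(\mu,\pi)$ be the specialization of $\bW(\mu)$ at $\pi$. It is generated by its one-dimensional weight space of weight $\mu$. So it has a unique simple quotient $L(\mu,\pi)$.

\begin{Corollary}\label{C:simple}
Every simple $M\in\cM$ is isomorphic to $L(\mu,\pi)$, where $\mu$ is any weight of $M$ of maximal length and $\pi$ depends only on $M$. The module $L(\mu,\pi)$ is the unique composition factor of $V(\pi)$ having the weight $\mu$. In particular $M^\vee\cong M$.
\end{Corollary}

\begin{proof}
The weight space $M_\mu$ is a simple module over the commutative algebra $A(\mu)$. So it is given by a character $\pi$, and $M\cong L(\mu,\pi)$. The composition factor of $V(\pi)$ with weight $\mu$ has no longer weight and has the same character, so it is isomorphic to $M$.

Any other longest weight $\mu'$ of $M$ is therefore a weight of $V(\pi)$. Hence it lies in $W\la(\pi)$, and $A(\mu')$ acts on its weight space by $\pi$. The last claim follows from \eqref{dual}, since $\bV(a)$ and $\bV(-a)$ have the same $\pi$.
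\end{proof}

\section{Irreducibility of standard modules}\label{S:4}

Fix $w\in W$ and put $\mu=w\la$. By Theorem~\ref{T:W}, the map $\bW(\mu)\ot_{Z_\la}R\to\bV$ is an injection between free $R$-modules of the same rank. Let $C(a_1,\dots,a_n)$ be its determinant, defined up to a non-zero constant. The vector $v_\mu$ generates $\bV(a)$ over $\cB$ if and only if $C(a)\ne0$.

For $n=1$ and $\la=\om_i$ we denote this determinant by $c_i(a)$. By Remark~\ref{R:Y} there is a similar determinant for the $\cY$-module $V_i(a_1)\ot V_j(a_2)$. Its zero set is invariant under translations, so we may write it as $c_{ij}(a_1-a_2)$.

\begin{Theorem}\label{T:det}
With $r=r(\la)$, and up to a non-zero constant,
\[
C(a)=\prod_{k}c_{i_k}(a_k)^{r/r_{i_k}}\ \prod_{k<l}\Big(c_{i_ki_l}(a_k-a_l)\,c_{i_ki_l}(a_k+a_l)\Big)^{r/(r_{i_k}r_{i_l})}.
\]
\end{Theorem}

The proof is given in Section~\ref{S:7.2}.

\begin{Theorem}\label{T:irr}
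The standard module $V_{i_1}(a_1)\ot\dots\ot V_{i_n}(a_n)$ is simple over $\cB$ if and only if
\begin{enumerate}
\item[(1)] each $V_{i_k}(a_k)$ is simple over $\cB$, and
\item[(2)] for all $k<l$, both $V_{i_k}(a_k)\ot V_{i_l}(a_l)$ and $V_{i_k}(a_k)\ot V_{i_l}(-a_l)$ are simple over $\cY$.
\end{enumerate}
For each $i$, condition \emph{(1)} excludes only finitely many values of the parameter.
\end{Theorem}

\begin{proof}
A module with a one-dimensional weight space is simple if and only if both it and its dual are generated by that weight space. By \eqref{dual}, $\bV(a)$ is therefore simple over $\cB$ if and only if $C(a)C(-a)\ne0$. In the same way, $V_i(a)\ot V_j(b)$ is simple over $\cY$ if and only if $c_{ij}(a-b)c_{ij}(b-a)\ne0$. Now apply Theorem~\ref{T:det}.
\end{proof}

We do not compute $c_i$ in general. For minuscule $\om_i$, condition (1) is made explicit in Remark~\ref{R:min}.

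\section{The Grothendieck group}\label{S:5}

\subsection{Singular steps}

A \emph{step} is a pair $(w,j)\in\cW\times I$ such that $\beta=w\al_j$ is noncompact, or equivalently such that $ws_j\in\cW$. We attach to it the number
\[
\ga(w,j)=\tfrac12(\rho_\fh,\beta)+\tfrac14\beta(\zeta).
\]
The step is \emph{$\pi$-singular} if $(j,\ga(w,j))$ divides $\pi$ in $\cP$.

\begin{Proposition}\label{P:wall}
Let $\pi\in\cP$ and $\la=\la(\pi)$. Choose any minimal gallery between $w,w'\in\cW$. The weights $w\la$ and $w'\la$ belong to the same composition factor of $V(\pi)$ if and only if none of the steps $(w_{p-1},j_p)$ of the gallery is $\pi$-singular.
\end{Proposition}

The proof is given in Section~\ref{S:7.3}. We write $w\sim_\pi w'$ for this equivalence relation.

\begin{Remark}\label{R:min}
If $\om_i$ is minuscule, all weights of $V_i(a)$ lie in $W\om_i$. So $V_i(a)$ is simple over $\cB$ if and only if $a\ne\pm\ga(w,i)$ for all steps $(w,i)$.
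\end{Remark}

For $w\in\cW$ put $N(w)=\Phi^+\setminus w\Phi^+$ and $D(w)=\{j\in I: w\al_j\notin\Phi^+\}$. If $j\in D(w)$, then $(w,j)$ is a step. Define
\[
\pi_w=\prod_{j\in D(w)}\big(j,\ga(w,j)\big),\qquad M_w=L\big(w\la(\pi_w),\pi_w\big).
\]
In particular $M_1$ is the trivial module.

\begin{Lemma}\label{L:gate}
Each class of $\sim_\pi$ contains exactly one $w$ such that $\pi_w$ divides $\pi$. It satisfies $N(w)\subset N(w')$ for all $w'$ in the class.
\end{Lemma}

\begin{proof}
Let $w$ have minimal length in its class. By Proposition~\ref{P:wall} every step $(w,j)$ with $j\in D(w)$ is $\pi$-singular, so $\pi_w$ divides $\pi$.

Now let $w$ be any element such that $\pi_w$ divides $\pi$, and let $w'\sim_\pi w$. The set $S=N(w)\cap N(w')$ is closed under sums of roots. So is its complement in $\Phi^+$. Indeed, suppose that $\al,\beta\in\Phi^+$ and $\al+\beta\in S$. Then $\al+\beta$ is noncompact, so one summand, say $\beta$, is compact. It lies in neither $N(w)$ nor $N(w')$, which forces $\al\in S$.

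Hence $S=N(w'')$ for some $w''\in\cW$, by \cite[Proposition~5.10]{Ko}. There is a minimal gallery from $w$ to $w'$ through $w''$. If $w''\ne w$, its first step is $(w,j)$ with $j\in D(w)$. This step is $\pi$-singular, contradicting $w\sim_\pi w'$. Thus $N(w)\subset N(w')$, which also gives uniqueness.
\end{proof}

The weights of a module in $\cM$ are invariant under $W_\fh$. So a simple module has a longest weight of the form $w\la$ with $w\in\cW$. By Corollary~\ref{C:simple} and Lemma~\ref{L:gate}, the simple objects of $\cM$ are therefore, without repetition, the modules
\begin{equation}\label{list}
L_w(\pi)=L\big(w\la(\pi\pi_w),\,\pi\pi_w\big),\qquad (w,\pi)\in\cW\times\cP .
\end{equation}

\subsection{A basis of the Grothendieck group}

By (Y3), the ring $\cR=K(\cY)/([V_i(a)]-[V_i(-a)])$ is the monoid ring $\ZZ[\cP]$.

\begin{Theorem}\label{T:K}
The action of $K(\cY)$ on $K(\cM)$ factors through $\cR$, and
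\[
K(\cM)=\bigoplus_{w\in\cW}\cR\cdot[M_w]
\]
is a free $\cR$-module of rank $|W|/|W_\fh|$.
\end{Theorem}

\begin{proof}
By Corollary~\ref{C:simple} the duality acts trivially on $K(\cM)$. So \eqref{dual} gives $[V_i(a)\ot M]=[V_i(-a)\ot M]$, which is the first claim. It remains to show that the classes $[V(\pi)\ot M_w]$, for $(w,\pi)\in\cW\times\cP$, form a $\ZZ$-basis.

Put $\la=\la(\pi\pi_w)$. The module $V(\pi)\ot M_w$ is a subquotient of $V(\pi\pi_w)$. For $w'\in\cW$, it has the weight $w'\la$ if and only if $M_w$ has the weight $w'\la(\pi_w)$, that is, if and only if $w'\sim_{\pi_w}w$. This holds for $w'=w$. For any other such $w'$, Lemma~\ref{L:gate} gives $\ell(w')>\ell(w)$. The weights in $W\la$ have multiplicity one. Therefore
\[
[V(\pi)\ot M_w]=[L_w(\pi)]+\sum[L_{w'}(\pi')]+\sum[L],
\]
where the first sum involves only pairs with $\pi'\pi_{w'}=\pi\pi_w$ and $\ell(w')>\ell(w)$, and the second involves only simple modules whose weights are all shorter than $\la$.

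The lengths of elements of $P$ form a well-ordered set, and $\cW$ is finite. So this system is unitriangular for a well-founded order. Since the classes of the modules \eqref{list} form a $\ZZ$-basis, the theorem follows.
\end{proof}

\begin{Corollary}
\begin{enumerate}
\item[(1)] A finite-dimensional simple $\cB$-module is a composition factor of a finite-dimensional $\cY$-module if and only if it is integrable.
\item[(2)] The kernel of the restriction map $K(\cY)\to K(\cM)$ is the ideal generated by the elements $[V_i(a)]-[V_i(-a)]$. The map is surjective if and only if $\theta=\mathrm{id}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (1) follows from Corollary~\ref{C:simple}. For (2), the restriction of $V$ is $V\ot M_1$, and $|\cW|=1$ only when there are no noncompact roots.
\end{proof}

\begin{Remark}
The longest weight $w\sum_{j\in D(w)}\om_j$ of $M_w$ is the weight attached to $w$ in Steinberg's basis \cite{St}. In the quantum setting each $\om_j$ comes with a prescribed spectral parameter $\ga(w,j)$. For the exceptional Lie algebras the ranks are as follows, with $T$ a one-dimensional centre.
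\[
\begin{array}{c|c|cc|cc|ccc|cc}
\fg&G_2&F_4&F_4&E_6&E_6&E_7&E_7&E_7&E_8&E_8\\ \hline
\fh&A_1A_1&B_4&C_3A_1&D_5T&A_5A_1&E_6T&D_6A_1&A_7&E_7A_1&D_8\\ \hline
|\cW|&3&3&12&27&36&56&63&72&120&135
\end{array}
\]
\end{Remark}

\section{Twisted Yangians of $\fsl_2$ and $\fsl_3$}\label{S:6}

\begin{Example}
Let $\fg=\fsl_2$, $\fh=\ft$ and $\ga=\frac14\al(\zeta)$. For $k\in\ZZ$ there is a one-dimensional module $\CC_k$ of weight $k\om$ on which the elements \eqref{B} act by zero. The basis of Theorem~\ref{T:K} is $[\CC_0]$, $[\CC_{-1}]$. On $V(a)\ot\CC_k$ the element $B(e_{\mp\al})$ acts as $(a\pm(\ga+k))e_{\mp\al}$. Hence
\[
[V(\ga+k)]\cdot[\CC_k]=[\CC_{k+1}]+[\CC_{k-1}] ,
\]
which has the form of Baxter's equation. In general, any $|\cW|+1$ boundary conditions satisfy a non-trivial linear relation with coefficients in $\cR$.
\end{Example}

\begin{Example}
Let $\fg=\fsl_3$ and $\fh=\mathfrak{gl}_2$, with $\al_1$ compact and $\al_2$ noncompact. Put $c=\frac14\al_2(\zeta)$. Then $\cW=\{1,s_2,s_2s_1\}$, and
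\[
\pi_{s_2}=(2,c-\tfrac14),\qquad \pi_{s_2s_1}=(1,c+\tfrac14).
\]
The basis consists of the trivial module, a two-dimensional composition factor of $V_2(c-\frac14)$, and a one-dimensional composition factor of $V_1(c+\frac14)$.

The $\cY$-module $V_i(a)\ot V_j(b)$ is reducible exactly when $a-b=\pm1$ for $i=j$, and when $a-b=\pm\frac32$ for $i\ne j$. So a standard module is simple over $\cB$ if and only if
\begin{align*}
a_k&\ne\pm(c+\tfrac14)\ \text{ when } i_k=1, & a_k\pm a_l&\notin\{1,-1\}\ \text{ when } i_k=i_l,\\
a_k&\ne\pm(c-\tfrac14)\ \text{ when } i_k=2, & a_k\pm a_l&\notin\{\tfrac32,-\tfrac32\}\ \text{ when } i_k\ne i_l,
\end{align*}
for all $k$ and all $l\neq k$. For $\fh=\fg$ only the conditions on pairs remain, and $K(\cM)\cong\cR$.
\end{Example}

\section{Proofs}\label{S:7}

\subsection{A proof of Theorem~\ref{T:W}}\label{S:7.1}

Write $\mu=w\la$ and $r=r(\la)$. Let $\ol N\subset\ol\bV$ be the $R$-span of $U(\fp)v_\mu$. Let $\check\theta$ be the automorphism $xf(u)\mapsto\theta(x)f(-u)$ of $\fg[u]$, whose fixed points form $\fp$.

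\begin{Lemma}\label{L:crt}
Let $\fq$ be a prime ideal of $R$.
\begin{enumerate}
\item[(1)] If $\fq$ contains none of the elements $a_k$ and $a_k\pm a_l$ with $k\ne l$, then $\ol N_\fq=\ol\bV_\fq$.
\item[(2)] If $\fq=(a_k)$, then $\ol N_\fq$ is obtained from $\ol\bV_\fq$ by replacing the $k$th factor with the $\fp$-submodule generated by its vector of weight $w\om_{i_k}$.
\item[(3)] If $\fq=(a_k-a_l)$, then $\ol N_\fq$ is obtained from $\ol\bV_\fq$ by replacing the product of the $k$th and $l$th factors with the $\fg[u]$-submodule generated by its vector of weight $w(\om_{i_k}+\om_{i_l})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $d$ such that $u^d\fg[u]$ kills every $\ol V_i$. Split the tensor factors into blocks, which are single factors except for the block $\{k,l\}$ in case (3). For a block $S$ put $f_S(u)=\prod_{m\in S}(u-a_m)^d$. Then $\fg\ot f_SR[u]$ kills the factors in $S$.

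The even polynomials $f_S(u)f_S(-u)$ are pairwise comaximal in $R_\fq[u]$. By the Chinese remainder theorem, $\fp\ot R_\fq$ acts on the blocks independently.

Except for the block $\{k\}$ in case (2), the polynomials $f_S(u)$ and $f_S(-u)$ are also comaximal. Given $x\in\fg\ot R_\fq[u]$, choose $x'$ congruent to $x$ modulo $f_S(u)$ and to $0$ modulo $f_S(-u)$. Then $x'+\check\theta(x')$ lies in $\fp\ot R_\fq$ and acts on the block as $x$ does. Finally, $\ol V_i[a]$ is generated over $\fg[u]\ot\CC[a]$ by its vector of weight $w\om_i$.
\end{proof}

\emph{The classical weight space.} If $\beta\in w\Phi^+$, then $|\mu+\beta|>|\mu|$. So every root vector of $\fp$ of weight $\beta$ kills $v\in\ol\bW(\mu)$. By the PBW theorem, $\ol A=\ol\bW(\mu)_\mu$ is a quotient of $U(u^2\ft[u^2])$. The latter is a polynomial ring in the elements $\Lambda_{i,k}$ of degree $2k$, for $i\in I$ and $k\ge1$, defined by
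\[
\sum_{k\ge0}\Lambda_{i,k}\,y^k=\exp\Big(-\sum_{m\ge1}\frac{(w\al_i^\vee)u^{2m}}{m}\,y^m\Big).
\]

Let $\beta=w\al_i$. Take $(E,F)=(e_\beta u^2,e_{-\beta})$ if $\beta$ is compact, and $(E,F)=(e_\beta u,e_{-\beta}u)$ otherwise. In both cases $E$ and $F$ generate a copy of the subalgebra of $\fsl_2[z]$ generated by $ez$ and $f$. Garland's identity \cite[Lemma~1.3]{CP01} shows that $E^kF^kv$ is a non-zero multiple of $\Lambda_{i,k}v$. For $k>\la_i:=\la(\al_i^\vee)$ we have $|\mu-k\beta|>|\mu|$, so $F^kv=0$. Thus $\ol A$ is generated by the $\Lambda_{i,k}$ with $k\le\la_i$.

On $v_\mu\in\ol\bV$ the element $(w\al_i^\vee)u^{2m}$ acts by the power sum $\sum_{i_k=i}a_k^{2m}$. So the above generators map, up to sign, to the elementary symmetric polynomials in these $a_k^2$. These are free generators of $Z_\la$. Hence $\ol A\cong Z_\la$.

\emph{The classical module.} Embed $\fp$ into $\fg[z,z^{-1}]$ by
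\[
e_\beta u^k\mapsto e_\beta z^{(k-\beta(\xi_0))/2},\qquad hu^k\mapsto hz^{k/2}\quad(h\in\ft).
\]
Let $\fI\subset\fp$ be spanned by $\ft$, the vectors $e_{-\beta}$ with $\beta\in w\Phi^+$ compact, and all elements of positive degree in $u$. Its image is the Iwahori subalgebra of an alcove whose closure contains $\xi_0/2$.

The remaining root vectors of $\fp$ kill $v$, so $\ol\bW(\mu)=U(\fI)v$. Theorem~\ref{T:FM} applies to the quotient of $\ol\bW(\mu)$ by the augmentation ideal of $\ol A$. By the graded Nakayama lemma, $\ol\bW(\mu)$ is generated over $\ol A$ by at most $r$ homogeneous weight vectors.

By Lemma~\ref{L:crt} with $\fq=0$, their images span $\ol\bV$ over the fraction field of $R$. This space has dimension $r$. So there are exactly $r$ generators, and their images are linearly independent. Therefore $\ol\bW(\mu)$ is free of rank $r$ over $\ol A$, and it embeds into $\ol\bV$.

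\emph{Lifting.} Filter $\bW(\mu)$ by applying the filtration of $\cB$ to $v$. Since $\gr\cB=U(\fp)$, we have maps
\[
\ol\bW(\mu)\twoheadrightarrow\gr\bW(\mu)\xrightarrow{\ \gr\varphi\ }\ol\bV ,
\]
and we have just shown that their composite is injective. So the first map is an isomorphism, and $\gr\varphi$, $\varphi$ and $\chi$ are injective. The algebra $\chi(A(\mu))$ has associated graded algebra $Z_\la$. Lifts of a homogeneous basis of $\ol\bW(\mu)$ form a basis of $\bW(\mu)$ over $A(\mu)$. The determinant of their images in $\bV$ is non-zero, because its leading term is the classical determinant.

It remains to prove that $\chi(A(\mu))\subset Z_\la$. Equality then follows by comparing associated graded algebras. The required symmetry is (Y2), so we only need evenness.

Let first $n=1$. Then $\chi(A(\mu))=\CC[f(a)]$ for a monic quadratic polynomial $f$. By \eqref{dual}, $\chi(b^\dagger)(a)=\chi(b)(-a)$ for $b\in\cB_0$. Hence $f(-a)\in\CC[f(a)]$, which forces $f(-a)=f(a)$.

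For general $n$ and $b\in\cB_0$, only the component of $\Delta(b)$ in $\cY_0\ot\cB_0$ contributes to $bv_\mu$, where $\cB_0$ acts on the last factor. So $\chi(b)$ is even in $a_n$ by the case $n=1$. By (Y2) any factor can be placed last, so $\chi(b)$ is even in every variable. \qed

\medskip
For $\cY$ and $\fg[u]$, as in Remark~\ref{R:Y}, one takes $(E,F)=(e_\beta u,e_{-\beta})$ and $z=u$, and omits the evenness argument. Only the primes $(a_k-a_l)$ are then exceptional in Lemma~\ref{L:crt}.

\subsection{A proof of Theorem~\ref{T:det}}\label{S:7.2}

Let $N\subset\bV$ be the $R$-span of $\cB v_\mu$. The order of $C$ at a height one prime $\fq$ is the length of $(\bV/N)_\fq$. Write $C'$ for the right-hand side of the formula. We show that $C'$ divides $C$ and that both have the same degree.

\emph{Divisibility.} We use two kinds of isomorphisms over $R_\fq$. Both preserve the distinguished weight vectors.

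Suppose that $c_{i_ki_l}(a_k-a_l)$ and $c_{i_li_k}(a_l-a_k)$ are not in $\fq$. Then $V_{i_k}(a_k)\ot V_{i_l}(a_l)$ and $V_{i_l}(a_l)\ot V_{i_k}(a_k)$ are isomorphic over $\cY$, because both are the base change of the same Weyl module. This allows us to exchange these two factors when they are adjacent.

Suppose that $c_{i_l}(\pm a_l)\notin\fq$. Then $V_{i_l}(a_l)\cong V_{i_l}(-a_l)$ over $\cB$ for the same reason, since $Z_{\om_{i_l}}=\CC[a_l^2]$. As $\cB$ is a left coideal, this allows us to change the sign of $a_l$ when that factor is last.

Let $\fq=(a_k-c)$ with $c\in\CC$. Move the $k$th factor to the last position. Then $N_\fq$ is contained in the tensor product of the other factors with the $\cB$-submodule of $V_{i_k}(a_k)$ generated by its vector of weight $w\om_{i_k}$. So the order of $C$ at $\fq$ is at least $r/r_{i_k}$ times that of $c_{i_k}(a_k)$.

Let $\fq=(a_k-a_l-c)$ with $k<l$. Move the $k$th and $l$th factors to the last two positions without exchanging them. Then $N_\fq$ is contained in the tensor product of the other factors with the $\cY$-submodule generated in these two. So the order of $C$ is at least $r/(r_{i_k}r_{i_l})$ times that of $c_{i_ki_l}(a_k-a_l)$.

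Let $\fq=(a_k+a_l-c)$ with $k<l$. Move the two factors in the same way and then change the sign of $a_l$. The previous argument gives the bound for $c_{i_ki_l}(a_k+a_l)$.

All these primes are distinct. Hence $C'$ divides $C$.

\emph{Degrees.} By Section~\ref{S:7.1}, the leading term of $C$ is the determinant $\ol C$ of the map $\ol\bW(\mu)\ot_{Z_\la}R\to\ol\bV$. Its order at $\fq$ is the length of $(\ol\bV/\ol N)_\fq$. Likewise the classical determinants for one factor over $\fp$, and for two factors over $\fg[u]$, are $a^{\deg c_i}$ and $(a_1-a_2)^{\deg c_{ij}}$.

By Lemma~\ref{L:crt}, the only irreducible factors of $\ol C$ are $a_k$ and $a_k\pm a_l$. The same lemma shows that $a_k$ has multiplicity $(r/r_{i_k})\deg c_{i_k}$, and that $a_k-a_l$ has multiplicity $(r/(r_{i_k}r_{i_l}))\deg c_{i_ki_l}$.

To treat $a_k+a_l$, twist the $l$th factor by $\check\theta$. This does not change the action of $\fp$. Since $\ol V_{i_l}$ is graded and $\theta$ is given by an element of the maximal torus, the twisted factor is isomorphic to $\ol V_{i_l}[-a_l]$. So $a_k+a_l$ has the same multiplicity as $a_k-a_l$. Adding up, $\deg C=\deg\ol C=\deg C'$. \qed

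\subsection{A proof of Proposition~\ref{P:wall}}\label{S:7.3}

Fix a minimal gallery from $w$ to $w'$ in $\cW$, with roots $\beta_1,\dots,\beta_N$. Put $\mu=w\la$, $\mu'=w'\la$ and $n_p=\la(\al_{j_p}^\vee)$, so that $\mu-\mu'=\sum_pn_p\beta_p$. The first lemma says that $w^{-1}w'$ is a minuscule element in the sense of Peterson, cf.\ \cite{Ste}.

\begin{Lemma}\label{L:xi}
There is a linear function $\xi$ on $\ft^*$ with $\xi(\beta_p)=1$ for all $p$.
\end{Lemma}

\begin{proof}
If $\beta_p+\beta_q$ were a root, it would be a compact root in $w\Phi^+\setminus w'\Phi^+$, which is impossible. Hence $(\beta_p,\beta_q)\ge0$ for all $p,q$.

Let $p<p'$ be consecutive positions with $j_p=j_{p'}=j$. For $p<q<p'$ put $m_q=-\al_j(\al_{j_q}^\vee)\ge0$. We have $w_p\al_j=-\beta_p$ and $w_q\al_j=w_{q-1}\al_j+m_q\beta_q$. Therefore
\begin{equation}\label{rel}
\beta_p+\beta_{p'}=\sum_{p<q<p'}m_q\beta_q .
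\end{equation}
The integer $m=\sum_qm_q$ is positive. It is even, because all the roots in \eqref{rel} take odd values on $\xi_0$.

Next, pair $w_{q-1}\al_j=-\beta_p+\sum_{p<q'<q}m_{q'}\beta_{q'}$ with $\beta_q=w_{q-1}\al_{j_q}$. This gives $(\beta_p,\beta_q)\ge-(\al_j,\al_{j_q})$, which is at least $\frac12|\al_j|^2$ when $m_q>0$. The roots $\beta_p$ and $\beta_{p'}$ are distinct and have length $|\al_j|$. So pairing \eqref{rel} with $\beta_p$ yields $2|\al_j|^2>\frac m2|\al_j|^2$. Thus $m=2$.

Consider the roots $\beta_p$ for which the index $j_p$ occurs for the first time. They are unitriangular in the basis $\{w\al_i\}$, hence linearly independent. Choose $\xi$ equal to $1$ on them. Then \eqref{rel} and $m=2$ give $\xi(\beta_p)=1$ for all $p$, by induction.
\end{proof}

\begin{Lemma}\label{L:ext}
Put $X=B(e_{-\beta_N})^{n_N}\cdots B(e_{-\beta_1})^{n_1}$. Then $\bW(\mu)_{\mu'}=Xv\cdot Z_\la$.
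\end{Lemma}

\begin{proof}
It suffices to prove the corresponding statement for $\ol\bW(\mu)$ and the symbol $\ol X$, in which each $B(e_{-\beta})$ is replaced by $e_{-\beta}u$. By Theorem~\ref{T:W}, $\ol\bW(\mu)_{\mu'}$ is a graded free $Z_\la$-module of rank one. So it is generated by any non-zero element of lowest degree.

In $\ol\bV$, the element $(e_{-\beta_p}u)^{n_p}$ maps $v_{w_{p-1}\la}$ to a non-zero constant times $\big(\prod_{i_k=j_p}a_k\big)v_{w_p\la}$. Hence $\ol Xv\ne0$, and its degree is $\sum_pn_p$.

It remains to see that no lower degree occurs. Order a PBW basis of $U(\fp)$ as follows, from left to right: root vectors that are negative for both $w\Phi^+$ and $w'\Phi^+$, then the root vectors of weights $-\beta_p$, then $\ft[u^2]$, then root vectors that are positive for $w\Phi^+$.

Apply such a monomial to $v$, and suppose that the result is non-zero and has weight $\mu'$. The last group is absent, as it kills $v$. The first group is absent too, since $\mu'$ is the highest weight of $\ol\bV$ with respect to $w'\Phi^+$. By Lemma~\ref{L:xi}, the second group has exactly $\xi(\mu-\mu')=\sum_pn_p$ factors. Each of them is noncompact and so has degree at least one.
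\end{proof}

\begin{Lemma}\label{L:step}
Let $(w,j)$ be a step, $\beta=w\al_j$, $\ga=\ga(w,j)$ and $d=\la(\al_j^\vee)$. Then $B(e_\beta)^dB(e_{-\beta})^d$ acts on $v_{w\la}\in\bV$ by a non-zero constant times $\prod_{i_k=j}(a_k^2-\ga^2)$.
\end{Lemma}

\begin{proof}
We may assume that $d>0$. Let $x\in V_j(a)$ be a vector of weight $\nu=w\om_j$. Then $e_{-\beta}x$ has weight $\nu-\beta=ws_j\om_j$. Apply (Y1) to both vectors and use $[J(h),e_{-\beta}]=-\beta(h)J(e_{-\beta})$. This gives $J(e_{-\beta})x=a\,e_{-\beta}x$.

Both vectors are highest for $\fh$, since $w,ws_j\in\cW$. Also $|\nu-\beta|=|\nu|$. So the eigenvalues of $C_\fh+\zeta$ on them differ by $2(\rho_\fh,\beta)+\beta(\zeta)=4\ga$. By \eqref{B},
\[
B(e_{-\beta})x=(a+\ga)\,e_{-\beta}x .
\]
By Lemma~\ref{L:ext}, the submodule $N=\cB x$ of $V_j(-\ga)$ therefore does not have the weight $ws_j\om_j$.

Let $f\in Z_\la$ be the eigenvalue in the statement. By (Y2) we may assume that $i_n=j$. Set $a_n=-\ga$. Then $B(e_{-\beta})^dv_{w\la}$ lies in the tensor product of the first $n-1$ factors with $N$. That module does not have the weight $ws_j\la$, so this vector is zero.

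Thus $f$ vanishes at $a_n=-\ga$. Since $f\in Z_\la$, it is divisible by $\prod_{i_k=j}(a_k^2-\ga^2)$. On the other hand, $f$ has degree at most $2d$. Its term of degree $2d$ is a non-zero multiple of $\prod_{i_k=j}a_k^2$, by the computation in the proof of Lemma~\ref{L:ext}.
\end{proof}

We can now prove the proposition. By Corollary~\ref{C:simple}, we must decide when $\mu'$ is a weight of $L(\mu,\pi)$. By Lemma~\ref{L:ext}, the weight space $\bW(\mu,\pi)_{\mu'}$ is spanned by $Xv$. This vector survives in the simple quotient if and only if $\cB_{\mu-\mu'}Xv\ne0$ in $\bW(\mu,\pi)$.

The vector $Xv$ defines a homomorphism $\bW(\mu')\to\bW(\mu)$. Apply Lemma~\ref{L:ext} to the reversed gallery, and put $X'=B(e_{\beta_1})^{n_1}\cdots B(e_{\beta_N})^{n_N}$. In $\bW(\mu)$ we obtain
\[
\cB_{\mu-\mu'}Xv=X'\cB_0Xv=X'Xv\cdot Z_\la .
\]
We compute $X'Xv$ in $\bV$ by applying Lemma~\ref{L:step} to each step in turn, starting from the innermost pair. Up to a non-zero constant,
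\[
X'Xv=v\cdot\prod_{p=1}^N\ \prod_{i_k=j_p}\big(a_k^2-\ga(w_{p-1},j_p)^2\big).
\]
This is non-zero at $\pi$ exactly when no step of the gallery is $\pi$-singular. \qed

\end{document}
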